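# Period Torsors without the Classification of Symplectic Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Milne's local-global theorem for the period torsor of abelian varieties and of his uncountability theorem in the CM case.

**Contents.** Introduction. 1. Preliminaries. 2. The period torsor in the CM case. 3. The period torsor of all abelian varieties. References.

## Introduction

Integration compares the de Rham and Betti cohomologies of an abelian variety over $\mathbb Q$, and the numbers it produces are the periods. The comparison is a complex point of a $\mathbb Q$-scheme $P^{\mathsf{AV}}$, the period torsor, which parametrizes the tensor isomorphisms between the two cohomologies on the motives of abelian varieties. Restriction to CM motives and to Artin motives gives morphisms
$$P^{\mathsf{AV}}\to P^{\mathsf{CM}}\to P^{\mathsf{Art}}.$$
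The main theorem of Milne 2004 (Theorem 3.13 there) says that *a torsor over $P^{\mathsf{CM}}$ which becomes isomorphic to $P^{\mathsf{AV}}\to P^{\mathsf{CM}}$ over every completion of $\mathbb Q$ is already isomorphic to it over $\mathbb Q$*. The purpose of this paper is to give a simpler proof (Theorem 3.4).

In §1 we recall the standard facts needed to turn such statements into questions about Mumford–Tate groups.

In §2, which is not used later, we reprove Milne's contrasting result that $P^{\mathsf{CM}}\to P^{\mathsf{Art}}$ has uncountably many forms. His proof solves an embedding problem by the method of Scholz and Reichardt. Here the required fields come from a polynomial chosen by weak approximation.

In §3 we prove the main theorem. As in Milne's paper, the point is that the relevant group is a direct product of simple groups. To see this, one must enlarge a given abelian variety until the simple factors of its derived Mumford–Tate group no longer overlap. We do so by taking one copy of the homology of the variety for each simple factor, and letting only that factor act on that copy. Explicit formulas give a complex structure and a polarization on the result. The new abelian variety is defined over a number field because it has only countably many conjugates.

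Milne, extending work of Blasius and Borovoi (1999), obtains the product decomposition by determining the simple factors exactly. This requires:

- the classification of symplectic embeddings by Satake and Deligne, with separate treatment of type $D^{\mathbb H}$;
- Deligne's existence theorem for abelian varieties of each type;
- a series of lemmas on products and conjugates of "maximal" abelian varieties;
- a descent theorem quoted from Blasius and Borovoi.

He then passes to the limit using nonabelian $\varprojlim^1$. The closest later construction, that of Noot (2006, 2.12; see also Vasiu 2008), also goes through the classification.

None of these is used in our proof. Like Milne, we use Deligne's theorem on absolute Hodge classes and the Hasse principle for simply connected groups. Because we do not identify the simple factors, we need the Hasse principle for every absolutely simple group, where he needs it only for fundamental groups of order at most two. That result is due to Sansuc, and its short deduction is included.

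### Notations and conventions

We write $\mathbb Q^{\mathrm{al}}\subset\mathbb C$ for the field of algebraic numbers, $\Gamma$ for its Galois group over $\mathbb Q$, and $\iota$ for complex conjugation. The symbol $\mathbb Q_l$ includes $\mathbb Q_\infty=\mathbb R$. Torsors are for the fpqc topology.

Semisimple groups are connected, and a simple group may have a finite centre. We call a semisimple group *factorable* if, over an algebraically closed field, it is the direct product of its simple factors.

Motives are taken with respect to absolute Hodge classes (Deligne and Milne 1982, §6). The Tannakian category $\mathsf{Art}$ consists of the Artin motives over $\mathbb Q$. Adding the Tate motive and the abelian varieties over $\mathbb Q$ with commutative Mumford–Tate group generates $\mathsf{CM}$. Adding all abelian varieties over $\mathbb Q$ generates $\mathsf{AV}$. For each of these categories $\mathsf C$ we put
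$$G^{\mathsf C}=\mathcal Aut^\otimes(\omega_{\mathrm B}),\qquad P^{\mathsf C}=\mathcal Isom^\otimes(\omega_{\mathrm B},\omega_{\mathrm{dR}}).$$

## 1 Preliminaries

### Torsors

**1.1.** Let $G\to G'$ be a faithfully flat homomorphism of affine group schemes over $\mathbb Q$ with kernel $N$, and let $Q$ be a $G'$-torsor. A *lift* of $Q$ to $G$ is a $G$-torsor $P$ together with an equivariant morphism $P\to Q$. Isomorphisms of lifts must induce the identity on $Q$. Thus the lifts are the objects of Milne's category $\mathsf P(G\to G';Q)$.

Fix a lift $P$, and let $H=P\wedge^GN$ be its group scheme of automorphisms. Any two lifts are locally isomorphic for the fpqc topology. Hence $P'\mapsto\mathcal Isom(P,P')$ is an equivalence from lifts to $H$-torsors, compatible with extension of the base field. In particular, $P'$ is isomorphic to $P$ over a field exactly when this torsor has a point in that field.

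**1.2.** Suppose that $G$ is the limit of a sequence of algebraic quotients $G_n$. This holds for $G^{\mathsf{AV}}$, since $\mathsf{AV}$ has countably many generators. Then $P$ is the limit of the varieties $P\wedge^GG_n$, and the transition maps are surjective. So $P$ has a point in $\mathbb Q^{\mathrm{al}}$, and $H$ becomes isomorphic to $N$ over $\mathbb Q^{\mathrm{al}}$.

### Mumford–Tate groups

**1.3.** Let $A$ be a complex abelian variety, let $V=H_1(A,\mathbb Q)$, and let $J$ be the complex structure on $V_{\mathbb R}$. By Riemann's theorem, the pairs $(V,J)$ so obtained are exactly those admitting a *Riemann form*. This is a rational alternating form $\psi$ such that $\psi(Jx,Jy)=\psi(x,y)$ and $\psi(x,Jx)>0$ for $x\ne0$.

The Hodge group $\mathrm{Hg}(A)$ is the smallest algebraic subgroup of $\mathrm{GL}(V)$ over $\mathbb Q$ whose real Lie algebra contains $J$. It is connected and reductive, and it fixes $\psi$. The Mumford–Tate group is $\mathrm{MT}(A)=\mathbb G_m\cdot\mathrm{Hg}(A)$. We write
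$$D(A)=\mathrm{Hg}(A)^{\mathrm{der}}=\mathrm{MT}(A)^{\mathrm{der}}.$$
The projection $D(A\times B)\to D(A)$ is surjective for every $B$. Conjugation by $J$ is a Cartan involution, so $D(A)_{\mathbb R}$ is an inner form of a compact group. Its simple factors are therefore absolutely simple.

**1.4.** Hodge classes on abelian varieties are absolutely Hodge (Deligne 1982a, 2.11). We use two standard consequences.

(a) *For every automorphism $\sigma$ of $\mathbb C$, $\dim D(\sigma A)=\dim D(A)$.* Indeed, the isomorphism of Tate modules given by $\sigma$ matches the Hodge tensors, and so it identifies the two Mumford–Tate groups over $\mathbb Q_l$ for finite $l$.

(b) *The kernel of $G^{\mathsf{AV}}\to G^{\mathsf{CM}}$ is $\varprojlim D(A)$, where $A$ runs over the abelian varieties over $\mathbb Q^{\mathrm{al}}$.* Indeed, each such $A$ is a factor of the base change of an abelian variety over $\mathbb Q$, by restriction of scalars. So the kernel of $G^{\mathsf{AV}}\to G^{\mathsf{Art}}=\Gamma$ is $\varprojlim\mathrm{MT}(A)$. The kernel of $G^{\mathsf{CM}}\to\Gamma$ is the Serre group $S$. This is the largest commutative quotient of $\varprojlim\mathrm{MT}(A)$, because the CM abelian varieties generate the category of polarizable Hodge structures with commutative Mumford–Tate group.

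**Notes.** For (1.1), see Giraud 1971, Chapter III. For (1.3), see Deligne 1982a, §3, and Deligne 1979, 2.3.4. For the facts recalled in (1.4b), see Deligne and Milne 1982, 6.23, and Milne 1990, I §4.

## 2 The period torsor in the CM case

### The twisted Serre group

**2.1.** Let $K$ run over the CM subfields of $\mathbb Q^{\mathrm{al}}$ that are finite and Galois over $\mathbb Q$, so that $\iota$ is central in $\mathrm{Gal}(K/\mathbb Q)$. The Serre group is the limit of tori $S^K$ with character groups
$$X_K=\Big\{\sum n_\sigma[\sigma]\in\mathbb Z[\mathrm{Gal}(K/\mathbb Q)]\ \Big|\ n_\sigma+n_{\iota\sigma}\text{ is independent of }\sigma\Big\}.$$
For $K\subset K'$, the inclusion $X_K\to X_{K'}$ replaces $\sigma$ by the sum of its extensions.

An element $\tau\in\Gamma$ acts on $X_K$ in two ways. The Galois action is $[\sigma]\mapsto[\tau\sigma]$. The action coming from the extension $1\to S\to G^{\mathsf{CM}}\to\Gamma\to1$ is $[\sigma]\mapsto[\sigma\tau^{-1}]$ (Deligne 1982b). The torsor $P^{\mathsf{Art}}=\operatorname{Spec}\mathbb Q^{\mathrm{al}}$ has cocycle $\tau\mapsto\tau$, so twisting by it combines the two actions. Hence the automorphism group of the lift $P^{\mathsf{CM}}\to P^{\mathsf{Art}}$ is $T=\varprojlim T^K$, where $T^K$ is the torus with character group $X_K$ and Galois action $[\sigma]\mapsto[\tau\sigma\tau^{-1}]$.

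Fix a prime number $p$. Choose a real quadratic field $F$ and an imaginary quadratic field $k$ in which $p$ splits. Let $K_0=Fk$, and let $c\in\mathrm{Gal}(K_0/\mathbb Q)$ be nontrivial on $F$. The character $\chi=[c]-[\iota c]$ of $T^{K_0}$ is defined over $\mathbb Q$. For $K\supset K_0$ it gives compatible homomorphisms
$$\nu=\operatorname{ord}_p\circ\chi\colon T^K(\mathbb Q_p)\to\mathbb Z.$$

**Lemma 2.2.** (a) *The group $\nu(T^K(\mathbb Q))$ contains $[K:K_0]$.*

(b) *For each $n\ge1$, there is a $K\supset K_0$ such that $\nu(T^K(\mathbb Q_p))\subset n\mathbb Z$.*

*Proof.* Let $C\subset\mathrm{Gal}(K/\mathbb Q)$ be the set of extensions of $c$. It is stable under conjugation, and
$$\chi=\sum_{\sigma\in C}\chi_\sigma,\qquad\chi_\sigma=[\sigma]-[\iota\sigma]\in X_K.$$

(a) The cocharacter $\lambda\colon\sum n_\sigma[\sigma]\mapsto\sum_{\sigma\in C}n_\sigma$ is defined over $\mathbb Q$, and $\nu(\lambda(p))=|C|$.

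(b) Let $v,v'$ be the primes of $F$ above $p$. By weak approximation, there is a monic $g\in F[X]$ of degree $n$ such that

- $g$ is integral at $v$, with irreducible reduction;
- $g$ has $n$ distinct roots in $F_{v'}$, and also in each real completion of $F$.

Let $K$ be generated over $K_0$ by the roots of $g$ and of its conjugate $cg$. This is a Galois CM field. Choose a prime $w$ of $K$ above $v$. The roots of $cg$ lie in $F_v=\mathbb Q_p$, so $K_w$ is the unramified extension of $\mathbb Q_p$ of degree $n$. Its Galois group $\Delta$ acts faithfully on the roots of $g$ and trivially on those of $cg$.

Each $\sigma\in C$ carries the roots of $g$ to those of $cg$. An element of $\Delta$ commuting with $\sigma$ therefore fixes the roots of $g$, and so equals $1$. Thus every orbit of $\Delta$ acting on $C$ by conjugation has $n$ elements.

For $x\in T^K(\mathbb Q_p)$ and $\tau\in\Delta$, we have $\tau(\chi_\sigma(x))=\chi_{\tau\sigma\tau^{-1}}(x)$ in $K_w^\times$. So the integers $\operatorname{ord}_p\chi_\sigma(x)$ are constant on orbits, and their sum $\nu(x)$ is divisible by $n$. ∎

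### Forms of $P^{\mathsf{CM}}\to P^{\mathsf{Art}}$

**Theorem 2.3.** *There are uncountably many lifts of $P^{\mathsf{Art}}$ to $G^{\mathsf{CM}}$, no two of which are isomorphic, even over $\mathbb Q_p$.*

*Proof.* Choose a cofinal sequence $K_0\subset K_1\subset\cdots$. Put $T_m=T^{K_m}$, and write $u$ for the transition maps. To $s=(s_m)\in\prod T_m(\mathbb Q)$ attach the $T$-torsor
$$E(s)=\Big\{(x_m)\in\prod T_m\ \Big|\ x_m=s_m\,u(x_{m+1})\text{ for all }m\Big\}$$
and the element $\theta(s)=\sum\nu(s_m)$ of $\widehat{\mathbb Z}$. The series converges by (2.2b).

The map $\theta$ is surjective. Indeed, by the lemma, $\nu(T_m(\mathbb Q))=d_m\mathbb Z$ for positive integers $1=d_0\mid d_1\mid\cdots$, and every positive integer divides some $d_m$. So every element of $\widehat{\mathbb Z}$ is a sum $\sum a_md_m$ with $a_m\in\mathbb Z$.

An isomorphism $E(s)\to E(s')$ over $\mathbb Q_p$ multiplies $x_m$ by some $y_m\in T_m(\mathbb Q_p)$, where $y_ms_m=s'_m\,u(y_{m+1})$. Then
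$$\theta(s')-\theta(s)=\sum_m\big(\nu(y_m)-\nu(y_{m+1})\big)=\nu(y_0)\in\mathbb Z,$$
because $\nu(y_m)\to0$ in $\widehat{\mathbb Z}$ by (2.2b). As $\widehat{\mathbb Z}/\mathbb Z$ is uncountable, the theorem follows from (1.1). ∎

**Notes.** Over $\mathbb Q$, this is Milne 2004, 2.24(b). The tori $T^K$ were studied by Wintenberger (1990). The idea of altering the transition maps and exploiting the shrinking images of rational points is Milne's. In his language, we have shown that $\varprojlim^1T^K(\mathbb Q)$ maps onto the familiar group $\varprojlim^1 n\mathbb Z=\widehat{\mathbb Z}/\mathbb Z$. The new step is (2.2b).

## 3 The period torsor of all abelian varieties

### Hasse principles

We use two classical theorems about a number field $F$.

**(KHC)** If $\tilde N$ is a simply connected semisimple group over $F$, then $H^1(F,\tilde N)\to\prod_{v\mid\infty}H^1(F_v,\tilde N)$ is injective (Kneser, Harder, Chernousov; see Platonov and Rapinchuk 1994, Theorem 6.6).

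**(PT)** Let $\mu$ be a finite commutative group scheme over $F$ with character module $M$, and suppose that $H^1(F,M)\to\prod_{v\nmid\infty}H^1(F_v,M)$ is injective. Then $H^2(F,\mu)\to\prod_vH^2(F_v,\mu)$ is injective and $H^1(F,\mu)\to\prod_{v\mid\infty}H^1(F_v,\mu)$ is surjective (Poitou–Tate duality; see Neukirch, Schmidt, and Wingberg 2008, 8.6.7 and 9.2.2).

**Lemma 3.1** (Sansuc 1981, 5.4). *Let $N$ be an absolutely simple group over $F$. A class in $H^1(F,N)$ that is trivial at every place is trivial.*

*Proof.* Let $\mu$ be the kernel of the universal covering $\tilde N\to N$. The Galois action on its character module $M$ factors through the action on the connected Dynkin diagram. So the splitting field $L$ of $M$ has degree dividing $6$, and $\mathrm{Gal}(L/F)$ has cyclic Sylow subgroups.

Consider a class in $H^1(F,M)$ that is trivial at all finite places. By Chebotarev's theorem, it becomes zero over $L$, and so it comes from $H^1(\mathrm{Gal}(L/F),M)$. By the same theorem, it vanishes there on every cyclic subgroup. It thus vanishes on the Sylow subgroups, and so it is zero. Hence (PT) applies.

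Now let $c\in H^1(F,N)$ be locally trivial. Its image in $H^2(F,\mu)$ is zero by (PT), so it lifts to some $\tilde c\in H^1(F,\tilde N)$. At each infinite place, $\tilde c$ comes from $H^1(F_v,\mu)$. By (PT), some $a\in H^1(F,\mu)$ has image agreeing with $\tilde c$ at all these places. By (KHC), that image equals $\tilde c$, and so $c$ is trivial. ∎

**Proposition 3.2.** *Let $H$ be an affine group scheme over $\mathbb Q$ such that $H_{\mathbb Q^{\mathrm{al}}}$ is the limit of a sequence $G_0\leftarrow G_1\leftarrow\cdots$ of factorable semisimple groups and surjective homomorphisms. Then an $H$-torsor with a point in every $\mathbb Q_l$ has a point in $\mathbb Q$.*

*Proof.* Each simple factor of $G_n$ is the image of exactly one simple factor of $G_{n+1}$, and the remaining factors of $G_{n+1}$ map to $1$. The factors thus form towers of isogenies, and $H_{\mathbb Q^{\mathrm{al}}}$ is the product of the limits of these towers. Each tower becomes constant, because a simple group has finite fundamental group. Hence $H_{\mathbb Q^{\mathrm{al}}}=\prod H_i$ with each $H_i$ a simple algebraic group.

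The $H_i$ are exactly the simple normal algebraic subgroups of this product, so $\Gamma$ permutes them. Those surviving in a given algebraic quotient of $H$ correspond bijectively to its simple factors over $\mathbb Q^{\mathrm{al}}$. The stabilizer of each $H_i$ is therefore open. Over its fixed field $F_i$, the group $H_i$ has a model $N_i$, and the projections give an isomorphism
$$H\cong\prod\operatorname{Res}_{F_i/\mathbb Q}N_i,$$
where $i$ now runs over representatives of the orbits.

Let $E$ be an $H$-torsor with a point in every $\mathbb Q_l$, and let $E_i$ be the induced torsor under the $i$th factor. The map $E\to\prod E_i$ is an isomorphism, since it becomes one over any field in which $E$ has a point. By Shapiro's lemma, $E_i$ corresponds to an everywhere locally trivial class in $H^1(F_i,N_i)$. By Lemma 3.1, each $E_i$ has a rational point, and hence so has $E$. ∎

### The local-global theorem for $P^{\mathsf{AV}}\to P^{\mathsf{CM}}$

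**Proposition 3.3.** *For every abelian variety $A$ over $\mathbb Q^{\mathrm{al}}$, there is an abelian variety $B$ over $\mathbb Q^{\mathrm{al}}$ such that $D(A\times B)$ is factorable.*

The proof occupies the next subsection.

**Theorem 3.4.** *Two lifts of $P^{\mathsf{CM}}$ to $G^{\mathsf{AV}}$ that are isomorphic over $\mathbb Q_l$ for all $l=2,3,\ldots,\infty$ are isomorphic over $\mathbb Q$. In particular, $P^{\mathsf{AV}}\to P^{\mathsf{CM}}$ is, up to isomorphism, the only lift with its local isomorphism classes.*

*Proof.* Let $C_1,C_2,\ldots$ be the abelian varieties over $\mathbb Q^{\mathrm{al}}$, up to isomorphism. Put $A_0=0$ and $A_n=A_{n-1}\times C_n\times B_n$, where $B_n$ is chosen by Proposition 3.3 to make $D(A_n)$ factorable. By (1.4b), the kernel of $G^{\mathsf{AV}}\to G^{\mathsf{CM}}$ is $\varprojlim D(A_n)$.

Let $P$ and $P'$ be the two lifts. By (1.2), the automorphism group $H$ of $P$ becomes isomorphic to this kernel over $\mathbb Q^{\mathrm{al}}$. Now apply Proposition 3.2 to the $H$-torsor $\mathcal Isom(P,P')$. ∎

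### Proof of Proposition 3.3

Let $A$ be a complex abelian variety, with $V$, $J$, $\psi$ as in (1.3). Write the Lie algebra of $\mathrm{Hg}(A)$ as $\mathfrak g=\mathfrak z\oplus\mathfrak s\subset\operatorname{End}(V)$, with $\mathfrak z$ its centre and $\mathfrak s=\operatorname{Lie}D(A)$. Let $\mathfrak s_1,\ldots,\mathfrak s_r$ be the simple ideals of $\mathfrak s_{\mathbb R}$. They are absolutely simple, and
$$J=J_0+J_1+\cdots+J_r,\qquad J_0\in\mathfrak z_{\mathbb R},\quad J_i\in\mathfrak s_i.$$
For $1\le i\le r$, let $U_i=\mathfrak s_iV_{\mathbb C}$. This is a $\mathfrak g$-stable complement to the subspace of $V_{\mathbb C}$ killed by $\mathfrak s_i$.

**Lemma 3.5** (Satake). *If $J_i\ne0$, then $J=J_0+J_i$ on $U_i$.*

*Proof.* Let $j\ne i$ be another index in $\{1,\ldots,r\}$ with $J_j\ne0$. On $\operatorname{End}(V_{\mathbb C})$, the operator $\operatorname{ad}J$ is semisimple with eigenvalues $0$ and $\pm2\sqrt{-1}$. It is real, and nonzero on $\mathfrak s_i$ and on $\mathfrak s_j$. So it has eigenvectors $X\in\mathfrak s_{i,\mathbb C}$ and $Y\in\mathfrak s_{j,\mathbb C}$ with eigenvalue $2\sqrt{-1}$. Since $4\sqrt{-1}$ is not an eigenvalue, $YX=0$.

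Multiplication $\mathfrak s_{j,\mathbb C}\otimes\mathfrak s_{i,\mathbb C}\to\operatorname{End}(V_{\mathbb C})$ is thus a homomorphism of $\mathfrak s_{\mathbb C}$-modules with irreducible source and nonzero kernel. It is therefore zero, and so $J_j$ kills $U_i$. ∎

**Lemma 3.6.** *There is a complex abelian variety $B$ such that $D(A\times B)$ is factorable and has the same dimension as $D(A)$.*

*Proof.* The real homology of $B$ will be the external direct sum $\bigoplus U_i$, with only $\mathfrak s_i$ acting on the $i$th summand.

*The rational structure.* Let $F$ be the algebra of endomorphisms of the adjoint representation of $\mathfrak s$. By Schur's lemma, $F_{\mathbb R}=\prod\mathbb Re_i$, where $e_i$ is the projection onto $\mathfrak s_i$. Consider the $\mathbb Q$-vector space
$$W=F\otimes_{\mathbb Q}V_{\mathbb Q(\sqrt{-1})},\qquad W_{\mathbb R}=\bigoplus_ie_i\otimes V_{\mathbb C}.$$
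For $x\in\mathfrak s$, put
$$\rho(x)=\sum_ie_i\otimes e_i(x).$$
Thus $x$ acts on the $i$th copy of $V_{\mathbb C}$ through its component in $\mathfrak s_i$. This representation is defined over $\mathbb Q$, because $\sum e_i\otimes e_i$ is the tensor dual to the trace form of $F$ and so lies in $F\otimes F$.

The elements of $\mathfrak t=F\otimes(\mathfrak z\oplus\mathbb Q\sqrt{-1})$ also act on $W$. They commute with one another and with $\rho(\mathfrak s)$. Let $U=\rho(\mathfrak s)W$. It is stable under $\rho(\mathfrak s)$ and $\mathfrak t$, and $U_{\mathbb R}=\bigoplus U_i$.

*The complex structure and the polarization.* Define a complex structure $J'$ and a real alternating form $\phi$ on $U_{\mathbb R}$, one summand at a time, by
$$\begin{array}{lll}
J'=J,&\quad\phi(x,y)=\operatorname{Re}\psi(\bar x,y)&\quad\text{on }U_i\text{ if }J_i\ne0,\\[2pt]
J'=\sqrt{-1},&\quad\phi(x,y)=\operatorname{Im}\psi(\bar x,Jy)&\quad\text{on }U_i\text{ if }J_i=0.
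\end{array}$$
Here $\psi$ is extended $\mathbb C$-bilinearly, and distinct summands are orthogonal. By Lemma 3.5,
$$J'=\rho(J-J_0)+t,\qquad t=\sum_{J_i\ne0}e_i\otimes J_0+\sum_{J_i=0}e_i\otimes\sqrt{-1}\ \in\mathfrak t_{\mathbb R}.\tag{1}$$
In both cases, $\phi(x,J'x)=\psi(\bar x,Jx)>0$ for nonzero $x\in U_i$.

The first formula for $\phi$ is invariant under the Lie algebra $\mathfrak g_{\mathbb R}\oplus\mathbb R\sqrt{-1}$. The second is invariant under the elements of this Lie algebra that commute with $J$. These include $\mathfrak z_{\mathbb R}$ and $\sqrt{-1}$, and also $\mathfrak s_i$ when $J_i=0$. Hence $\phi$ is invariant under $\rho(\mathfrak s)+\mathfrak t$.

This invariance is a system of linear equations over $\mathbb Q$. So $\phi$ can be approximated by an invariant rational alternating form $\phi'$ that still satisfies $\phi'(x,J'x)>0$ for $x\ne0$. By (1), $\phi'(J'x,y)+\phi'(x,J'y)=0$, and so $\phi'$ is a Riemann form. Let $B$ be an abelian variety with homology $(U,J')$.

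*The derived group.* The representation $x\mapsto(x,\rho(x))$ of $\mathfrak s$ on $V\oplus U$ integrates to the universal covering $\tilde D$ of $D(A)$. Let $D'$ be the image of $\tilde D$. Let $R$ be the unital subalgebra of $\operatorname{End}(V)\times\operatorname{End}(U)$ generated by $\mathfrak z\times\mathfrak t$. It is commutative and commutes with $D'$.

By (1), the real Lie algebra of the algebraic $\mathbb Q$-group $D'\cdot R^\times$ contains $(J,J')$. Therefore $\mathrm{Hg}(A\times B)\subset D'\cdot R^\times$, and so $D(A\times B)\subset D'$. Since $D(A\times B)$ maps onto $D(A)$ and $\dim D'=\dim D(A)$, we have $D(A\times B)=D'$.

Finally, write $\tilde D_{\mathbb C}=\prod\tilde D_i$, and suppose that $(g_i)$ acts trivially on $V_{\mathbb C}\oplus U_{\mathbb C}$. On $U_i\otimes_{\mathbb R}\mathbb C$ it acts through $g_i$ alone, and this representation of $\tilde D_i$ is two copies of $\mathfrak s_iV_{\mathbb C}$. So $g_i$ acts trivially on $\mathfrak s_iV_{\mathbb C}$, and hence on all of $V_{\mathbb C}$ and $U_{\mathbb C}$. The kernel of $\tilde D_{\mathbb C}\to D'_{\mathbb C}$ is thus the product of its intersections with the $\tilde D_i$, which means that $D'$ is factorable. ∎

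**Lemma 3.7.** *Let $A$ and $B$ be complex abelian varieties with $\dim D(A\times B)=\dim D(A)$. If $A$ has a model over $\mathbb Q^{\mathrm{al}}$, then so has $B$.*

*Proof.* Fix $A$, and let $\mathcal B$ be the set of isomorphism classes of all $B$ satisfying the hypothesis. By (1.4a), it is stable under $\operatorname{Aut}(\mathbb C/\mathbb Q^{\mathrm{al}})$.

We claim that $\mathcal B$ is countable. Write a member as $\mathbb R^{2g}/\mathbb Z^{2g}$ with a complex structure $J'$. There are countably many possibilities for $g$ and for the $\mathbb Q$-subgroup $G=\mathrm{Hg}(A\times B)$ of $\mathrm{GL}(V)\times\mathrm{GL}_{2g}$, so we may fix them. By hypothesis, $G\to\mathrm{Hg}(A)\times G/G^{\mathrm{der}}$ has finite kernel. Hence the homomorphism
$$U(1)\to G_{\mathbb R},\qquad a+b\sqrt{-1}\mapsto(a+bJ,\ a+bJ'),$$
is determined by its projections to $\mathrm{Hg}(A)_{\mathbb R}$ and $(G/G^{\mathrm{der}})_{\mathbb R}$. The first projection depends only on $A$. The second is a homomorphism between two given tori, and there are only countably many of these. This proves the claim.

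Now choose a polarization of $B$. It gives a complex point of the coarse moduli variety of polarized abelian varieties of that dimension and degree, which is defined over $\mathbb Q$ (Mumford, Fogarty, and Kirwan 1994, Theorem 7.10). Each member of $\mathcal B$ has countably many polarizations, so this point has a countable orbit under $\operatorname{Aut}(\mathbb C/\mathbb Q^{\mathrm{al}})$. A transcendental number has an uncountable orbit. The coordinates of the point are therefore algebraic, and $B$ has a model over $\mathbb Q^{\mathrm{al}}$. ∎

Lemmas 3.6 and 3.7 together prove Proposition 3.3, and so complete the proof of Theorem 3.4.

**Remark 3.8.** The argument does not say which simple groups occur. The classification is still needed for that. It is also needed to state Milne's result (2004, 3.25) on the class $\mathcal H$ of abelian varieties over $\mathbb Q$ whose adjoint Mumford–Tate groups have no factor of type $D^{\mathbb H}$.

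For $A$ in $\mathcal H$, Deligne 1979, 2.3.10, supplies a complex $B$ such that $D(A\times B)$ is the universal covering of $D(A)$. By Lemma 3.7, $B$ comes from a number field. By (1.4a), replacing $B$ with its restriction of scalars to $\mathbb Q$ does not change $D(A\times B)$, and then $A\times B$ lies in $\mathcal H$. With this in place of Proposition 3.3, the groups $N_i$ in (3.2) are simply connected, and (KHC) shows that for $\mathcal H$ the real place alone determines the lift. Apart from the proof of Lemma 3.7, this is the argument of Blasius, Borovoi, and Milne.

**Notes.** The reduction of Theorem 3.4 to a product decomposition is Milne's, and the proof of Lemma 3.1 follows Sansuc's method. Lemma 3.5 is the elementary first step of Satake 1965; see also Deligne 1979, 2.3.7.

The use of an imaginary quadratic extension to supply a complex structure at the compact factors goes back to Shimura. It appears in Deligne 1971, §6, and Deligne 1979, 2.3.10. Passing from a real polarization to a rational one by density is also a device of Deligne's. What differs in Lemma 3.6 is the representation: it is made from $V$ itself, so that no highest weights have to be found and the polarization can be written down from $\psi$.

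The statement of Lemma 3.7 is essentially Blasius and Borovoi 1999, 3.3; see also Noot 2006, §3. That an object with countably many conjugates is defined over $\mathbb Q^{\mathrm{al}}$ is a well-known principle.
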